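# Classical and congruence solvability in Moufang loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drápal and Vojtěchovský asked whether every classically solvable Moufang loop is congruence solvable. The answer is no. We construct a Moufang loop $Q$ with a nontrivial normal subloop $X$ such that $X$ and $Q/X$ are elementary abelian $2$-groups and $[X,X]_Q=X$. We also prove that the answer is yes for all finite Moufang loops and, more generally, for all finitely generated ones, with a bound logarithmic in the number of generators. Logarithmic growth is necessary. Away from the prime $2$ we obtain a bound independent of the number of generators.

## 1. Introduction

For a loop $X$, let $X'$ be the least normal subloop of $X$ whose quotient is a commutative group. A loop $Q$ is *classically solvable* if the series $Q\ge Q'\ge Q''\ge\cdots$ reaches $1$.

For $X\trianglelefteq Q$, write
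$$\delta X=[X,X]_Q$$
for the commutator of Smith and Freese–McKenzie [6]. It depends on the ambient loop $Q$. We call $X$ *abelian in $Q$* if $\delta X=1$, and we call $Q$ *congruence solvable* if $\delta^kQ=1$ for some $k$. The numbers of steps needed in the two series are the *classical length* and the *congruence length* of $Q$.

Congruence solvability implies classical solvability. The converse holds for groups but not for loops. Stanovský and Vojtěchovský [12] asked about classes of loops close to groups. The Moufang case is stated as an open problem in [4, Problem 3.11] and in [5].

> **Problem.** Is every classically solvable Moufang loop congruence solvable?

### Previous results

The best results known to us are due to Drápal and Vojtěchovský. They give a positive answer for Moufang loops of odd order and for $6$-divisible Moufang loops [4], and for finite Moufang loops of order coprime to $3$ [5]. They also show that a $2$-divisible commutative normal subgroup of a $3$-divisible Moufang loop $Q$ is abelian in $Q$ [4].

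Commutative normal subgroups that are not abelian in the ambient Moufang loop appear in [4, 12]. Those ambient loops are centrally nilpotent, hence congruence solvable. The problem remained open even for finite loops.

### New results

**Theorem A.** *There is a countable, locally finite Moufang loop $Q$ with a normal subloop $X\ne1$ such that $X$ and $Q/X$ are elementary abelian $2$-groups and $\delta X=X$. Thus $Q''=1$, but $Q$ is not congruence solvable.*

**Theorem B.** *Let $X$ be a normal subloop of a Moufang loop $Q$. If $Q/X$ is generated by $d\ge1$ elements, then*
$$\delta^kX\le X'\qquad\text{for }k=\lfloor\log_2d\rfloor+3.$$
*For every $d$ there is a finite example in which this inclusion fails for $k=\lfloor\log_2(d+1)\rfloor$.*

**Theorem C.** *Let $X$ be a normal subloop of a Moufang loop $Q$. If $X/X'$ is $2$-divisible or has no element of order $2$, then $\delta^2X\le X'$. Here $\delta^2$ cannot be replaced by $\delta$.*

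**Corollary D.** *Let $Q$ be a Moufang loop of classical length $n\ge1$.*

1. *If $Q$ is generated by $d$ elements, its congruence length is at most $1+(n-1)(\lfloor\log_2d\rfloor+3)$. In particular, the two notions of solvability coincide for finite Moufang loops.*
2. *If every element of $Q$ has finite odd order, its congruence length is at most $2n-1$.*
3. *If $Q$ is commutative, its congruence length is at most $2n$.*

*The largest congruence length of a $d$-generated Moufang loop with $Q''=1$ is $\log_2d+O(1)$.*

### The idea

We frame the problem using Gray and Van der Linden's description of peri-abelian categories [8, Proposition 2.5]. In the present notation, a variety of loops is peri-abelian exactly when $\delta X=X'$ for all $X\trianglelefteq Q$. By the decomposition $\delta X=X'\vee[X,X,Q]$ of [11], the whole obstruction is a ternary commutator with two entries in $X$ and one in $Q$.

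This obstruction is visible in both our negative and positive results. For Theorem A, the ternary term is a Lie bracket on $X$, multiplied by a square-zero scalar coming from $Q/X$. For Theorems B and C, we bound the iterates of $\delta$ by the derived series of a normal subgroup of a group with triality. The ternary term then becomes the linear part of an affine action on $X/X'$, which we control. The proofs need no category theory.

### Standard facts

Maps are composed from right to left. We write $L_a(x)=ax$, $R_a(x)=xa$, $M_a=L_aR_a$, and $\operatorname{Mlt}(Q)=\langle L_a,R_a:a\in Q\rangle$. Inner mappings are the elements of $\operatorname{Mlt}(Q)$ fixing $1$.

**(F1)** Moufang loops are defined by either of the equivalent identities $(xy)(zx)=(x(yz))x$ and $((xy)x)z=x(y(xz))$. Any two elements of a Moufang loop generate a group, and every loop isotopic to a Moufang loop is Moufang [1].

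**(F2)** An equivalence relation on a loop is a congruence if and only if it is invariant under the multiplication group.

**(F3)** The operator $\delta$ is monotone and commutes with surjective homomorphisms of the ambient loop. Moreover, $\delta X\le X$ and $\delta Q=Q'$ [6, 12].

**(F4)** A normal subloop $Y$ of a Moufang loop $Q$ is abelian in $Q$ if and only if every inner mapping of $Q$ restricts to an automorphism of $Y$ and
$$u(xy)=(uy)x\qquad(u\in Q,\ x,y\in Y).$$
This is [5, Theorem 2.2], which builds on [13].

**(F5)** Fitting's theorem: a product of normal nilpotent subgroups of classes $c_1,\dots,c_d$ is nilpotent of class at most $c_1+\dots+c_d$.

## 2. The counterexample

Let $R$ be a commutative $\mathbb F_2$-algebra, and let $U$ be an additive subgroup of $R$ with $a^2=0$ for all $a\in U$. Let $\mathfrak g$ be an $R$-submodule of an associative $R$-algebra, closed under squaring. Then $\mathfrak g$ is also closed under $[x,y]=xy+yx$.

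For $a\in U$ and $y\in\mathfrak g$, put $y_a=y+ay^2$. Define a multiplication on $Q(U,\mathfrak g)=U\times\mathfrak g$ by
$$(a,x)(b,y)=\bigl(a+b,\ x+y_a+b[x,y_a]\bigr).\tag{1}$$
This formula arises by degenerating Chein's doubling construction [2] in characteristic $2$; compare also the construction from quadratic forms in [4]. We verify its properties directly.

**Proposition 2.1.** *$Q(U,\mathfrak g)$ is a Moufang loop.*

*Proof.* The element $(0,0)$ is neutral. The maps $y\mapsto y_a$ and $v\mapsto v+b[w,v]$ are involutions of $\mathfrak g$, because $a^2=b^2=0$. Hence all left and right translations are bijective.

Let $p=(a,x)$, $q=(b,y)$, $r=(c,z)$, and put $Dv=[x,v]$. We use the identities
$$(v+w)^2=v^2+w^2+[v,w],\qquad [v^2,w]=[v,[v,w]].$$
Both $D$ and $D^2=[x^2,\,\cdot\,]$ are derivations. In particular, $D(v^2)=[v,Dv]$ and $D^2(v^2)=[v,D^2v]$.

*The product $(pq)(rp)$.* We have $pq=(a+b,f)$ and $rp=(a+c,t)$, where
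$$
\begin{aligned}
f&=x+y+ay^2+bDy+abD(y^2),\\
t&=x+z+aDz+cx^2+acD^2z,\\
t^2&=x^2+z^2+Dz+a\bigl(D(z^2)+D^2z\bigr)+cD^2z+acD^2(z^2).
\end{aligned}
$$
Thus $g=t+(a+b)t^2$ is given by
$$
\begin{aligned}
g={}&x+z+a(x^2+z^2)+b(x^2+z^2+Dz)+cx^2\\
&+ab\bigl(D(z^2)+D^2z\bigr)+bcD^2z+abcD^2(z^2),
\end{aligned}
$$
and
$$(pq)(rp)=\bigl(b+c,\ f+g+(a+c)[f,g]\bigr).\tag{2}$$
Multiples of $ac$ are annihilated by $a+c$. The other coefficients in the expansion of $[f,g]$ are as follows.

| Monomial | Coefficient in $[f,g]$ |
|---|---|
| $1$ | $Dy+Dz+[y,z]$ |
| $a$ | $D(y^2)+D(z^2)+D^2y+[y^2,z]+[y,z^2]$ |
| $b$ | $D[y,z]+D(z^2)+D^2z+[y,z^2]$ |
| $c$ | $D^2y$ |
| $ab$ | $D^3y+D^3z+[y,D^2z]+D^2(z^2)+D[y^2,z]+D[y,z^2]+[y^2,z^2]$ |
| $bc$ | $D^3y+D^3z+[y,D^2z]$ |

*The product $(p(qr))p$.* Since
$$a[f,x_{a+b}]=a[x+y+bDy,\ x+bx^2]=aDy,$$
we have
$$(pq)p=\bigl(b,\ y+ay^2+(a+b)(x^2+Dy)+abD(y^2)\bigr).$$
Replace $q$ in this formula by $qr=(b+c,h)$, where
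$$
\begin{aligned}
h&=y+z+bz^2+c[y,z]+bc[y,z^2],\\
h^2&=y^2+z^2+[y,z]+b[y,z^2]+c\bigl([y^2,z]+[y,z^2]\bigr)+bc[y^2,z^2].
\end{aligned}
$$
This gives
$$(p(qr))p=\bigl(b+c,\ h+ah^2+(a+b+c)(x^2+Dh)+a(b+c)D(h^2)\bigr).\tag{3}$$

Collecting terms, the second coordinates of (2) and (3) both have the following expansion.

| Monomial | Coefficient |
|---|---|
| $1$ | $y+z$ |
| $a$ | $x^2+Dy+Dz+y^2+z^2+[y,z]$ |
| $b$ | $x^2+Dy+Dz+z^2$ |
| $c$ | $x^2+Dy+Dz+[y,z]$ |
| $ab$ | $D(y^2)+D[y,z]+[y,z^2]$ |
| $ac$ | $D(y^2)+D(z^2)+[y^2,z]+[y,z^2]$ |
| $bc$ | $D(z^2)+D[y,z]+[y,z^2]$ |
| $abc$ | $D[y^2,z]+D[y,z^2]+[y^2,z^2]$ |

Therefore $(pq)(rp)=(p(qr))p$. ∎

The projection onto $U$ is a homomorphism. Its kernel $X=0\times\mathfrak g$ is isomorphic to $(\mathfrak g,+)$. So both $X$ and the quotient by $X$ are elementary abelian $2$-groups.

**Lemma 2.2.** *Let $Y\le X$ be normal in $Q(U,\mathfrak g)$. If $(0,x),(0,y)\in Y$ and $a\in U$, then $(0,a[x,y])\in\delta Y$. This element also lies in the subloop generated by $(0,x)$, $(0,y)$ and $(a,0)$.*

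*Proof.* Put $u=(a,0)$. Formula (1) gives
$$
\begin{aligned}
u\bigl((0,x)(0,y)\bigr)&=(0,\ x_a+y_a+a[x,y])\,u,\\
\bigl(u\,(0,y)\bigr)(0,x)&=(0,\ x_a+y_a)\,u.
\end{aligned}
$$
By (F3) and (F4), the left sides are congruent modulo $\delta Y$. Cancelling $u$ and taking the difference in $X$ proves both claims. ∎

For an ideal $I$ of $R$, let $\mathfrak{sl}_3(I)$ be the set of trace-zero $3\times3$ matrices with entries in $I$. It is closed under squaring, since $\operatorname{tr}(x^2)=\operatorname{tr}(x)^2$ in characteristic $2$. For distinct $i,j,k$,
$$[\alpha E_{ik},\beta E_{kj}]=\alpha\beta E_{ij},\qquad[\alpha E_{ij},\beta E_{ji}]=\alpha\beta(E_{ii}+E_{jj}).$$
Taking additive spans, we obtain for any ideals $I,J$
$$[\mathfrak{sl}_3(I),\mathfrak{sl}_3(J)]=\mathfrak{sl}_3(IJ).\tag{4}$$

Let
$$R_d=\mathbb F_2[e_1,\dots,e_d]/(e_1^2,\dots,e_d^2),\qquad\mathfrak m_d=(e_1,\dots,e_d).$$
Every element of $\mathfrak m_d$ has square zero, and $\mathfrak m_d^{\,d}\ne0$.

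**Proof of Theorem A.** The homomorphism $R_d\to R_{2d}$ given by $e_i\mapsto e_{2i-1}e_{2i}$ is injective, since it sends distinct squarefree monomials to distinct squarefree monomials. Let $R$ be the union of the chain $R_1\subset R_2\subset R_4\subset\cdots$, and let $\mathfrak m$ be the union of the ideals $\mathfrak m_{2^j}$. Every element of $\mathfrak m$ has square zero, but $\mathfrak m^2=\mathfrak m\ne0$.

Take
$$Q=Q(\mathfrak m,\mathfrak{sl}_3(\mathfrak m)),\qquad X=0\times\mathfrak{sl}_3(\mathfrak m).$$
Then $Q$ is the increasing union of the finite subloops $Q(\mathfrak m_{2^j},\mathfrak{sl}_3(\mathfrak m_{2^j}))$. By Lemma 2.2 and (4),
$$\delta X\supseteq0\times\mathfrak{sl}_3(\mathfrak m^3)=X.$$
Hence $\delta^kQ\ge\delta^kX=X\ne1$ for every $k$. ∎

**Example 2.3.** Let $U_d$ be the $\mathbb F_2$-span of $e_1,\dots,e_d$. Put $Q_d=Q(U_d,\mathfrak{sl}_3(R_d))$ and $X=0\times\mathfrak{sl}_3(R_d)$. Then $Q_d$ is finite, $X'=1$, and $Q_d/X$ is generated by $d$ elements. Lemma 2.2 and (4) give, by induction on $k$,
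$$\delta^kX\supseteq0\times\mathfrak{sl}_3\bigl(\mathfrak m_d^{\,2^k-1}\bigr).$$
Thus $\delta^kX\ne1$ whenever $2^k\le d+1$. This proves the last assertion of Theorem B.

By the last assertion of Lemma 2.2 and by (4), the elements $(e_i,0)$ together with a basis of $0\times\mathfrak{sl}_3(\mathbb F_2)$ generate $Q_d$. So $Q_d$ is generated by $d+8$ elements.

## 3. From loop commutators to group commutators

From now on, $Q$ is an arbitrary Moufang loop and $X\trianglelefteq Q$. We use the triality of Glauberman and Doro [7, 3] in its geometric form [9, 10], and first recall what we need.

### Reflections

Take three copies of $Q$. Write their elements as *points* $x_i$, where $x\in Q$ and the *type* $i\in\{1,2,3\}$ is read modulo $3$. A *line* is a triple $\{x_1,y_2,z_3\}$ with $(xy)z=1$. This condition is invariant under cyclic permutations of $x,y,z$. Two points of different types lie on a unique line.

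For $p=a_i$, define the involution $\tau_p$ by
$$x_i\mapsto(ax^{-1}a)_i,\qquad x_{i+1}\mapsto\bigl((ax)^{-1}\bigr)_{i+2},\qquad x_{i+2}\mapsto\bigl((xa)^{-1}\bigr)_{i+1}.$$
It preserves lines: by cyclic symmetry we may take $i=1$, and then the claim is the identity $(ax^{-1}a)(a^{-1}(xy))=ay$, which follows from (F1).

The map $\tau_p$ fixes $p$ and interchanges the other two points of each line through $p$. It is the only automorphism of the geometry with this property, because an automorphism is determined by its action on two types. Consequently, in the group $E$ generated by all the $\tau_p$,
$$g\tau_pg^{-1}=\tau_{g(p)}.\tag{5}$$

The following elements of $E$ preserve types. We list their actions on the three copies of $Q$:
$$
\begin{aligned}
\ell_a&=\tau_{1_3}\tau_{a_3}=(L_a,\ R_a,\ M_a^{-1}),\\
r_a&=\tau_{1_2}\tau_{a_2}=(R_a,\ M_a^{-1},\ L_a),\\
m_a&=\tau_{a_1}\tau_{1_1}=(M_a,\ L_a^{-1},\ R_a^{-1}).
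\end{aligned}
$$
These formulas and (5) give
$$\ell_ar_a=r_a\ell_a=m_a,\qquad\ell_a\ell_b\ell_a=\ell_{aba},\qquad r_ar_br_a=r_{aba}.\tag{6}$$

### Changing the base line

For $u\in Q$, define
$$x\circ_uy=\bigl(x(yu^{-1})\bigr)u.$$
This is a loop isotopic to $Q$, with the same neutral element and the same inverses. It is Moufang by (F1). The map
$$x_1\mapsto x_1,\qquad y_2\mapsto(yu^{-1})_2,\qquad z_3\mapsto(uz)_3$$
is an isomorphism from its geometry to that of $Q$. It carries the elements $\ell_x,r_x,m_x$ of the isotope to
$$\ell_x^u=\tau_{u_3}\tau_{(ux)_3},\qquad r_x^u=\tau_{(u^{-1})_2}\tau_{(xu^{-1})_2},\qquad m_x.$$
On points of type $1$, therefore, $\ell_x^u$ acts as $y\mapsto x\circ_uy$ and $r_x^u$ acts as $y\mapsto y\circ_ux$. Since $m_x$ is unchanged,
$$x\circ_uy\circ_ux=xyx.\tag{7}$$
It follows that $\ell_x^u,r_x^u,m_x$ also satisfy (6).

### Fibres

A *fibre* is a set of points $(uX)_i$. The group $E$ permutes the fibres, and the permutation induced by $\tau_p$ depends only on the fibre containing $p$. Define
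$$A_F=\langle\tau_p\tau_q:p,q\in F\rangle,\qquad N=\langle A_F:F\text{ a fibre}\rangle.$$
For any fixed $p\in F$, the elements $\tau_p\tau_q$ with $q\in F$ already generate $A_F$.

The group $N$ preserves every fibre. By (5),
$$A_F\trianglelefteq N\trianglelefteq E.$$
If $p\in F$ and $g\in N$, then $\tau_pg\tau_p=\tau_p\tau_{g(p)}g\in A_Fg$. Hence, for every fibre $G$,
$$A_{\tau_p(G)}\le A_FA_G\qquad(p\in F).\tag{8}$$

For a subgroup $V\le N$ that is normal in $E$, put
$$Y(V)=\{y\in Q:y_1\text{ lies in the }V\text{-orbit of }1_1\}.$$
The elements $\ell_a,r_a$ normalize $V$. By (F2), $Y(V)$ is a normal subloop of $Q$, and its cosets are the $V$-orbits on points of type $1$. Clearly $Y(N)=X$.

The next lemma extends an argument given for $3$-divisible loops in [5, Section 4]. We write $N^{(k)}$ for the $k$th derived subgroup of $N$.

**Lemma 3.1.** *We have $\delta Y(V)\le Y(V')$. Consequently, $\delta^kX\le Y(N^{(k)})$ for all $k$.*

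*Proof.* Let $y\in Y(V)$, and choose $g\in V$ with $g(1_1)=y_1$. Then
$$m_y=g\,\tau_{1_1}g^{-1}\tau_{1_1}\in V.$$
Hence $V$ also contains $\ell_y=\tau_{1_2}m_y\tau_{1_2}$ and $r_y=\ell_y^{-1}m_y$.

Put $\bar Q=Q/Y(V')$ and $\bar Y=Y(V)/Y(V')$. Through its action on points of type $1$, the group $V$ induces an abelian permutation group $B$ on $\bar Q$. This group is normalized by $\operatorname{Mlt}(\bar Q)$ and contains $L_x,R_x$ for all $x\in\bar Y$. Its orbit through $1$ is $\bar Y$. Since $B$ is abelian, two of its elements that agree at $1$ agree on all of $\bar Y$.

Let $x,y\in\bar Y$, and let $\varphi$ be an inner mapping of $\bar Q$. The elements $\varphi L_x\varphi^{-1}$ and $L_{\varphi(x)}$ of $B$ agree at $1$. Evaluating them at $\varphi(y)$ gives $\varphi(xy)=\varphi(x)\varphi(y)$.

For $u\in\bar Q$, the elements $L_u^{-1}R_xL_u$ and $L_x$ of $B$ also agree at $1$. Evaluating them at $y$ gives $(uy)x=u(xy)$.

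By (F4), $\bar Y$ is abelian in $\bar Q$. This proves the first claim, and the second follows by induction. ∎

## 4. The affine action on $X/X'$

Write $W=X/X'$ additively. Let $K$ be the product of the groups $A_F$ for the three fibres containing $1_1$, $1_2$ and $1_3$. Then $K\trianglelefteq N$, and $K$ is generated by the $\ell_x,r_x$ with $x\in X$.

Identify the fibre containing $1_1$ with $X$. On it, $K$ induces $\operatorname{Mlt}(X)$. The orbits of $K'$ there are the cosets of $X'$. Indeed, $K'$ acts trivially on $X/X'$. Conversely, by (F2) its orbits form a congruence of $X$. The quotient by this congruence has an abelian multiplication group, and so is a commutative group.

Since $K'\trianglelefteq N$, the group $N$ acts on the set $W$. It normalizes the image of $K$, which is the group of all translations. Thus $N$ acts by affine maps:
$$g(w)=\lambda(g)w+g(0),$$
where $\lambda\colon N\to\operatorname{Aut}(W)$ is a homomorphism with $\lambda(K)=1$. Lemma 3.1 now gives
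$$N^{(k)}\text{ acts trivially on }W\quad\Longrightarrow\quad\delta^kX\le X'.\tag{9}$$
This argument does not require $X'$ to be normal in $Q$.

Put $\Gamma=\lambda(N)$ and $\Gamma_u=\lambda(A_{(uX)_3})$. Each $\Gamma_u$ is normal in $\Gamma$.

**Lemma 4.1.** *If $F$ is any of the fibres $(u^{\pm1}X)_i$, then $\lambda(A_F)=\Gamma_u$. If the cosets of $u^{(1)},\dots,u^{(d)}$ generate $Q/X$, then $\Gamma=\Gamma_{u^{(1)}}\cdots\Gamma_{u^{(d)}}$.*

*Proof.* By (8) and $\lambda(K)=1$, applying a reflection $\tau_{1_j}$ to $F$ does not change $\lambda(A_F)$. The group generated by these three reflections is transitive on the fibres $(u^{\pm1}X)_i$. This proves the first claim.

Applying (8) to the line $\{u_1,v_2,((uv)^{-1})_3\}$ gives $\Gamma_{uv}\le\Gamma_u\Gamma_v$. Also $\Gamma_{u^{-1}}=\Gamma_u$, and $\Gamma_x=1$ for $x\in X$. Hence
$$\{u\in Q:\Gamma_u\le\Gamma_{u^{(1)}}\cdots\Gamma_{u^{(d)}}\}$$
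is a subloop containing $X$ and every $u^{(j)}$. It therefore equals $Q$. ∎

**Lemma 4.2.** *For each $u\in Q$, the operation $\circ_u$ induces on $W$ an operation*
$$x\circ_uy=x+y+\beta(x,y)$$
*with $\beta$ biadditive and alternating. Put $b(x)=\beta(x,\cdot)$ and $T_u=\{b(x):x\in W\}\subseteq\operatorname{End}(W)$. Then:*

1. *The map $\omega(x,y,z)=b(x)b(y)z$ is alternating.*
2. *$T_u$ is an additive group closed under multiplication. Its elements have square zero and anticommute.*
3. *For $x\in X$, we have $\lambda(\ell_x^u)=1+b(x)$ and $\lambda(r_x^u)=1-b(x)$, where $x$ also denotes its image in $W$.*
4. *$\Gamma_u=1+T_u$, and this group is nilpotent of class at most $2$.*

*Proof.* For $x\in X$, the elements $\ell_x^u$ and $r_x^u$ lie in $N$. They act on $X$ as the left and right translations for $\circ_u$. So $\circ_u$ descends to $W$ and is affine in each variable. Its neutral element is $0$, so $\beta(x,y)=x\circ_uy-x-y$ is biadditive.

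By (7), $x\circ_u(y\circ_ux)=2x+y$ in $W$. Taking $y=0$ gives $\beta(x,x)=0$. Expanding for general $y$ then gives $\beta(x,\beta(x,y))=0$. Thus $\omega$ vanishes when its first two or last two arguments agree, which proves assertion 1.

In particular, $b(x)^2=0$ and $b(x)b(y)=-b(y)b(x)$. Since $\omega(x,y,z)=\omega(z,x,y)$, we also have
$$b(x)b(y)=-b(\beta(x,y)).\tag{10}$$
This proves assertion 2. Assertion 3 follows from the formula for $\circ_u$.

By assertion 2, $1+T_u$ is a group. The elements $\ell_x^u$ generate $A_{(uX)_3}$, so $\Gamma_u=1+T_u$. For $a,c\in T_u$,
$$(1+a)(1+c)(1-a)(1-c)=1+2ac.$$
This element is central in $\Gamma_u$, because every element of $T_u$ anticommutes with both $a$ and $c$. ∎

**Proof of Theorem B.** By Lemmas 4.1 and 4.2 and Fitting's theorem, $\Gamma$ is nilpotent of class at most $2d$. The $j$th derived subgroup of a group lies in the $2^j$th term of its lower central series. Therefore $\Gamma^{(j)}=1$ for $j=\lfloor\log_2d\rfloor+2$.

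It follows that $N^{(j)}$ acts on $W$ by translations, so $N^{(j+1)}$ acts trivially. Now apply (9). The lower bound is Example 2.3. ∎

## 5. A uniform bound away from the prime 2

Assume that $W$ is $2$-divisible or has no element of order $2$. In either case,
$$2\varphi=0\ \Longrightarrow\ \varphi=0\qquad(\varphi\in\operatorname{End}(W)).\tag{11}$$
We use this cancellation throughout the section.

Let $J=\sum_uT_u$. Let $S$ be the additive span of the products $aa'$ in which $a$ and $a'$ belong to the same $T_u$. By Lemma 4.2, $S\subseteq J$. Each $T_u$ is invariant under conjugation by $\Gamma$, and hence so is $S$. Brackets in this section are ring commutators.

**Lemma 5.1.** *Let $a,a'\in T_u$ and $c\in T_v$, where $u,v\in Q$ are arbitrary. Then:*

1. *$(1+a)(1+c)(1+a)^{-1}(1+c)^{-1}\in1+S$;*
2. *$aa'c=-caa'$;*
3. *$aca'=0$.*

*Proof.* Let $\{w_1,v_2,u_3\}$ be the line through $v_2$ and $u_3$. It is the image under $\ell_w$ of a line $\{1_1,(k^{-1})_2,k_3\}$ for some $k\in Q$. For $x\in X$, conjugate $\ell_x^k,r_x^k,m_x$ by $\ell_w$. We obtain elements
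$$\tilde\ell_x\in A_{(uX)_3},\qquad\tilde r_x\in A_{(vX)_2},\qquad\tilde m_x\in A_{(wX)_1}$$
satisfying (6). Write their linear parts as $1+s(x)$, $1+t(x)$ and $1+h(x)$. Then
$$s(x)\in T_u,\qquad t(x)\in T_v,\qquad h(x)\in T_w.$$

As $x$ varies, $\tilde\ell_x$ runs through all $\tau_{u_3}\tau_q$ with $q\in(uX)_3$, that is, through all $\ell_y^u$ with $y\in X$. Likewise, $\tilde r_x$ runs through all $r_y^{v^{-1}}$. By Lemmas 4.1 and 4.2, the maps $s\colon X\to T_u$ and $t\colon X\to T_v$ are surjective.

By (6), $s(x)$ and $t(x)$ commute, and $h(x)=s(x)+t(x)+s(x)t(x)$. All three have square zero, so $2s(x)t(x)=0$. Thus
$$s(x)t(x)=t(x)s(x)=0,\qquad h=s+t.$$
In particular, $f(x)g(x)=0$ for all $f,g\in\{s,t,h\}$.

For $e,e'\in T_u$ we have $(1+e)(1+e')(1+e)=1+2e+e'$, and the same holds in $T_v$. Hence (6) gives
$$f(xyx)=2f(x)+f(y)\qquad(f\in\{s,t,h\}).$$
Expand $f(xyx)g(xyx)=0$ and cancel $2$. This yields
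$$f(x)g(y)=-f(y)g(x)\qquad(f,g\in\{s,t,h\}).\tag{12}$$
Consequently $f(x)g(y)f(x)=-f(y)g(x)f(x)=0$, and similarly $g(y)f(x)g(y)=0$. Therefore
$$(1+f(x))(1+g(y))(1-f(x))(1-g(y))=1+[f(x),g(y)].\tag{13}$$
By (12),
$$[s(x),t(y)]=h(x)h(y)-s(x)s(y)-t(x)t(y)\in S.$$
This proves assertion 1.

The groups $\Gamma_u,\Gamma_v,\Gamma_w$ are normal in $\Gamma$. So (13) also shows that
$$[s(x),t(y)]\in T_u\cap T_v,\qquad[s(x),h(y)]\in T_u\cap T_w.$$
The first element anticommutes with every $t(z)$. The second anticommutes with $s(z)$ and $h(z)$, hence also with $t(z)$. Their difference is $2s(x)s(y)$ up to sign. Cancelling $2$ proves assertion 2.

We have shown that $aca=0$ for every $a\in T_u$. Linearizing gives $aca'=-a'ca$. We have also shown that $[a,c]\in T_u$, so it anticommutes with $a'$. Using assertion 2, we get
$$0=[a,c]a'+a'[a,c]=aca'-caa'+a'ac-a'ca=aca'-a'ca.$$
Thus $2aca'=0$, which proves assertion 3. ∎

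**Lemma 5.2.** *$SJ=0$.*

*Proof.* Fix $u$, and use the notation $\beta,b,\omega$ of Lemma 4.2. A product of two elements of $T_u$ commutes with every element of $T_u$. It also anticommutes with every such element, since it lies in $T_u$. Hence $T_u^3=0$.

Let $P\le W$ be the subgroup generated by the values of $\beta$. By (10),
$$T_u\,b(P)=0.\tag{14}$$
The affine maps
$$z\mapsto z+b(p)z+q\qquad(p,q\in W,\ p\equiv q\bmod P)\tag{15}$$
are closed under composition, again by (10). They include the actions of all $\ell_x^u$ with $x\in X$. These elements form a generating set of $A_{(uX)_3}$ that is closed under inverses. So every element of $A_{(uX)_3}$ acts as in (15).

Let $c\in T_v$, and choose $g\in N$ with $\lambda(g)=1+c$. The element $g\ell_x^ug^{-1}$ lies in $A_{(uX)_3}$. Writing its action in the form (15), we find
$$b(p)=(1+c)b(x)(1-c),\qquad q=x+cx-b(p)g(0).$$
Thus $p\equiv x+cx\pmod P$. Multiply the first equation on the left by $b(y)$. By (14) and Lemma 5.1(3),
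$$b(y)b(cx)=-b(y)b(x)c.$$
Equivalently,
$$\omega(y,cx,z)=-\omega(y,x,cz).\tag{16}$$

On the other hand, Lemma 5.1(2) says that $\omega(y,x,cz)=-c\,\omega(y,x,z)$ for all $x,y,z\in W$. Since $\omega$ is alternating,
$$\omega(y,cx,z)=-\omega(y,z,cx)=c\,\omega(y,z,x)=\omega(y,x,cz).$$
Comparison with (16) gives $2b(y)b(x)c=0$. The lemma follows from (11). ∎

**Proof of Theorem C.** By Lemma 5.2, $S^2=0$. Thus $1+S$ is a group normalized by $\Gamma$. Since the $\Gamma_u$ generate $\Gamma$, Lemma 5.1(1) gives $\Gamma'\le1+S$.

Let $JW$ be the subgroup of $W$ generated by all $cz$ with $c\in J$ and $z\in W$. The group $\Gamma$ preserves $JW$ and acts trivially on $W/JW$. Hence $N$ acts on $W/JW$ by translations, and $N'$ acts trivially there.

Every element of $N'$ therefore acts on $W$ as
$$z\mapsto z+ez+q,\qquad e\in S,\quad q\in JW.$$
Since $S\subseteq J$ and $SJ=0$, composing two such maps adds their parameters $(e,q)$. So these maps commute, and $N''$ acts trivially on $W$. By (9), $\delta^2X\le X'$.

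For sharpness, take Zassenhaus's commutative Moufang loop on $\mathbb F_3^4$, with multiplication
$$a\cdot b=a+b+\bigl(0,0,0,(a_3-b_3)(a_1b_2-a_2b_1)\bigr).$$
The normal subloop $X=\{a:a_3=0\}$ is an elementary abelian $3$-group. If $x,y,u$ are the first three standard basis vectors, then $u(xy)\ne(uy)x$. By (F4), $\delta X\ne1=X'$. ∎

## 6. Proof of Corollary D

Write $Q^{[j]}$ for the classical derived series, with $Q^{[1]}=Q'$. Suppose that $\delta^kX\le X'$ for every $X\trianglelefteq Q$. Since $\delta Q=Q'$, and since $Y\le Z$ implies $Y'\le Z'$, induction gives
$$\delta^{\,1+(j-1)k}Q\le Q^{[j]}\qquad(j\ge1).$$

If $Q$ is generated by $d$ elements, Theorem B allows $k=\lfloor\log_2d\rfloor+3$. This proves assertion 1.

If every element of $Q$ has finite odd order, the same holds in every $X/X'$. Theorem C then allows $k=2$, which proves assertion 2.

If $Q$ is commutative, every cube lies in its centre $Z(Q)$ [1]. Applying assertion 2 to $Q/Z(Q)$ gives $\delta^{2n-1}Q\le Z(Q)$. The centre is abelian in $Q$ by (F4), which proves assertion 3.

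Finally, assertion 1 bounds the congruence length of a $d$-generated Moufang loop with $Q''=1$ by $\lfloor\log_2d\rfloor+4$. For $d\ge9$, the loop $Q_{d-8}$ of Example 2.3 is such a loop, and its congruence length is at least $\lfloor\log_2(d-7)\rfloor+1$. ∎
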